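\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Span}{span}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sQ}{\mathsf{Q}}

\theoremstyle{plain}
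\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Scalar Curvature Rigidity of Homogeneous Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Gromov's extremality problem for scalar curvature on homogeneous spheres of odd dimension, where the Euler characteristic provides no harmonic spinors. We show that every Berger metric with non-negative curvature operator on $S^n$, $n\geq 5$, is area-rigid. In all but finitely many dimensions the same holds for every homogeneous metric with non-negative curvature operator. Treating spinors as exterior forms, we also find on each odd-dimensional sphere of dimension at least five an open set of area-rigid metrics with some negative sectional curvature, and we confirm Goette's expectation that positive quaternionic K\"ahler metrics are area-extremal.
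\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Harmonic spinors limit how large the scalar curvature of a manifold can be. The basic sharp result of this kind is Llarull's theorem \cite{Llarull}: the round metric on a sphere cannot be enlarged without lowering its scalar curvature somewhere. Gromov \cite{Gromov} asked which other metrics have this property, and proposed to allow maps from other manifolds in the comparison. Let $M$ be a closed connected oriented Riemannian manifold, and consider smooth maps $f\colon X\to M$ from closed connected oriented Riemannian manifolds such that
\begin{equation}\label{hyp}
w_2(X)=f^*w_2(M),\qquad \deg_{\hat A}f:=\int_X\hat A(X)\wedge f^*\mu_M\neq0,\qquad \scal_X\geq\scal_M\circ f,
\end{equation}
where $\mu_M$ is a volume form of integral one. We call $M$ \emph{area-extremal} if $\scal_X=\scal_M\circ f$ for every such map with $\|\Lambda^2df\|\leq1$, and \emph{area-rigid} if in addition every such map is a Riemannian submersion. The condition $\|df\|\leq 1$ defines the weaker notions \emph{length-extremal} and \emph{length-rigid}. Taking $f=\mathrm{id}$, one sees that an area-rigid metric $g_0$ is the only metric $g$ with $g\geq g_0$ on $2$-vectors and $\scal_g\geq\scal_{g_0}$.

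Goette and Semmelmann \cite{GS} proved that manifolds with non-negative curvature operator and non-zero Euler characteristic are area-extremal, and they left open whether the second hypothesis is needed. Odd-dimensional spheres are the simplest manifolds where it fails. On $S^{4k+1}$ a mod $2$ index handles the case $f=\mathrm{id}$, but as Goette explains in \cite{Goette}, this argument has no counterpart on $S^{4k+3}$. Progress has since come from spectral flow and families of Dirac operators. Li, Su and Wang \cite{LSW} treated strictly convex hypersurfaces of Euclidean space (see also \cite{BZ}), and Lockman and Zeidler \cite{LZ} and Frenck, Schick and Sch\"onlinner \cite{FSS} extended this to products. These proofs use the flat connections supplied by the ambient Euclidean space. Extremality results which allow an indefinite curvature operator are known for K\"ahler metrics \cite{GSspinc}, for certain connections with parallel torsion \cite{Goette}, and in dimension four \cite{BG}. Goette also lists positive quaternionic K\"ahler manifolds as a case where extremality is expected.

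Homogeneous spheres are a natural test for the question of Goette and Semmelmann. Many of them have non-negative curvature operator, and by a theorem of Kobayashi \cite{Kobayashi} only the round ones are Euclidean hypersurfaces. For normal homogeneous metrics, Sun and Dai \cite{SD} proved rigidity among invariant metrics. The nine transitive actions on spheres and their invariant metrics \cite{Ziller} are recalled in Table \ref{Tab:spheres}. There $g_\tau$ denotes the \emph{Berger metric}, obtained from the unit round metric by multiplying it by $\tau$ along the fibres of a Hopf fibration over $\K=\C$, $\H$ or $\Oc$.

\begin{table}[h!]
\centering
\caption{Homogeneous Spheres and their Invariant Metrics up to Homothety}
\begin{tabular}{|l||l|l|l|}
\hline
Lie group & Manifold & Metrics & Treated in\\
\hline
$\SO(n+1)$, $\G_2$, $\Spin(7)$ & $S^n$, $S^6$, $S^7$ & round & \cite{Llarull}\\
$\U(k+1)$, $\SU(k+1)$ \ ($k\geq2$) & $S^{2k+1}$ & $g_\tau$ over $\C$ & Section \ref{sec:complex}\\
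$\Sp(m+1)\Sp(1)$ & $S^{4m+3}$ & $g_\tau$ over $\H$ & Section \ref{sec:HO}\\
$\Spin(9)$ & $S^{15}$ & $g_\tau$ over $\Oc$ & Section \ref{sec:HO}\\
$\Sp(m+1)$, $\Sp(m+1)\U(1)$ & $S^{4m+3}$ & $g_{u_1,u_2,u_3}$ & Section \ref{sec:three}\\
\hline
\end{tabular}
\label{Tab:spheres}
\end{table}

Agricola, Hofmann and Lawn \cite{AHL} realize the spin representation on exterior forms, so that the action of the isotropy algebra, and with it each spinorial equation on a homogeneous sphere, becomes explicit linear algebra. We use this model in Sections \ref{sec:complex} and \ref{sec:even}, and their Nomizu map in Section \ref{sec:three}, to study the curvature term of a twisted Dirac operator. In place of an ambient Euclidean space we use paths of invariant metrics and Killing connections, which join the Levi-Civita connection to the two flat connections of the round sphere. Our results are collected in the following theorem:

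\begin{theorem*}
\leavevmode
\begin{enumerate}[(1)]
\item A homogeneous metric with non-negative curvature operator on $S^n$, $n\geq5$, is area-rigid in each of the following cases:
\begin{itemize}
\item it is a Berger metric over $\C$, $\H$ or $\Oc$;
\item $n\not\equiv3 \pmod 4$;
\item $n\geq n_0$, where $n_0$ is an absolute constant.
\end{itemize}
\item The complex Berger sphere $(S^{2k+1},g_\tau)$, $k\geq2$, is length-rigid for $\tau<2$. It is area-rigid for $\tau<\frac{2k+2}{k+2}$, and for all $\tau<2$ if $k\geq4$.
\item For $k\geq2$ and $\tau<\frac{2k+2}{k+2}$, every metric sufficiently $C^2$-close to $g_\tau$ is area-rigid. In particular, $S^{2k+1}$ carries a non-empty open set of area-rigid metrics having planes of negative curvature.
\item Let $(M^{4m},g_0)$, $m\geq2$, be a closed connected quaternionic K\"ahler manifold or orbifold of positive scalar curvature. If $g\geq g_0$ on $2$-vectors and $\scal_g\geq\scal_{g_0}$, then $g=g_0$.
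\end{enumerate}
\end{theorem*}

The theorem does not answer the question of Goette and Semmelmann for arbitrary metrics. Among homogeneous spheres of dimension at least five, part (1) leaves open the non-Berger metrics in the finitely many dimensions $4m+3<n_0$; we have not computed $n_0$. We also do not know whether the bound $\tau<2$ is optimal (see Remark \ref{rem:nonextremal}).

Section \ref{sec:prelim} contains the curvature estimates and the index argument common to all cases. In Section \ref{sec:complex} we diagonalize the curvature term on the complex Berger spheres and prove (2) and (3). Section \ref{sec:HO-all} deals with the quaternionic and octonionic spheres and completes the proof of (1). In Section \ref{sec:even} we turn to even dimensions, where we prove (4) and weaken the curvature hypothesis in the length version of the theorem of Goette and Semmelmann.

\section{Preliminaries}\label{sec:prelim}

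Our conventions for spin geometry are those of \cite{LM}.

\subsection{The spin representation and the curvature term}\label{sec:spinrep}
Let $V$ be a Euclidean space with orthonormal basis $e_1,\dots,e_n$. We identify $\Lambda^2V$ with $\mathfrak{so}(V)$ by $(v\wedge w)x=\langle v,x\rangle w-\langle w,x\rangle v$, and give it the inner product for which the $e_a\wedge e_b$, $a<b$, are orthonormal. It acts on Clifford modules by $\sigma(e_a\wedge e_b)=\frac12e_ae_b$.

As in \cite{AHL}, we write $V^\C=L\oplus L'$ or $V^\C=L\oplus L'\oplus\C$ with $L,L'$ maximal isotropic, and realize the spin representation as $\Sigma=\Lambda^\bullet L'$. An element $\xi\in\mathfrak{gl}(L)$ then acts by the natural derivation plus $\frac12\tr\xi$ \cite[Section 4.1]{AHL}. Since $\Sigma$ is self-dual, it follows that
\begin{equation}\label{bispinors}
\Sigma\otimes\Sigma\cong\Lambda^\bullet L\otimes\Lambda^\bullet L'\qquad\text{as $\mathfrak{gl}(L)$-modules.}
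\end{equation}
As an $\mathfrak{so}(V)$-module, $\Lambda^\bullet V^\C$ is one copy of $\Sigma\otimes\Sigma$ for $n$ even and two copies for $n$ odd. In the odd case $\Sigma\otimes\Sigma$ contains exactly one invariant line.

Let $F$ be a $2$-form on $V$ with values in the skew-Hermitian endomorphisms of a Hermitian space $E$, and let $S$ be a non-zero Clifford module of $V$. The endomorphism
\[
\cK(F):=\sum_{a<b}e_ae_b\otimes F(e_a,e_b)
\]
of $S\otimes E$ is Hermitian, and its set of eigenvalues does not depend on $S$. For a Dirac operator twisted by a unitary connection with curvature $F$, the Lichnerowicz formula reads
\begin{equation}\label{lich}
D^2=\nabla^*\nabla+\tfrac14\scal+\cK(F).
\end{equation}

An \emph{algebraic curvature operator} is a symmetric endomorphism $R=\sum_jr_j\,\omega_j\otimes\omega_j$ of $\Lambda^2V$ which satisfies the Bianchi identity $\sum_j r_j\,\omega_j\wedge\omega_j=0$. The unit sphere has $R=\Id$. We write $\sec_{ab}=\langle R(e_a\wedge e_b),e_a\wedge e_b\rangle$ and $\scal(R)=\sum_{a\neq b}\sec_{ab}$. The corresponding curvature of the spinor bundle is $F_R(v,w)=-\sigma(R(v\wedge w))$. The Bianchi identity gives
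\begin{equation}\label{bianchi}
-\sum_jr_j\,\sigma(\omega_j)^2=\tfrac18\scal(R).
\end{equation}
Denoting by $\rho$ the action of $\mathfrak{so}(V)$ on $\Sigma\otimes\Sigma$, we therefore have
\begin{equation}\label{weitz}
\cW(R):=-\sum_jr_j\,\rho(\omega_j)^2=\tfrac14\scal(R)+\cK(F_R).
\end{equation}
This is the Weitzenb\"ock curvature term of the Hodge Laplacian. It annihilates invariant vectors, and $\cW(\Id)=j(n-j)$ on $j$-forms.

\subsection{Estimates for area-non-increasing maps}
Let $h\colon V'\to V$ be linear with $\dim V'\geq n$, and let $\mu_1\geq\dots\geq\mu_n\geq0$ be its singular values. It is length-non-increasing if $\mu_1\leq1$ and area-non-increasing if $\mu_1\mu_2\leq1$. Let $\sL(F)$, respectively $\sA(F)$, be the least constant $c$ such that $\cK(h^*F)\geq-c$ for all length-non-increasing, respectively area-non-increasing, maps $h$. Both functions are convex and positively homogeneous in $F$. Neither increases when $F$ is pulled back by a length-non-increasing map. We also put
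\[
Q(v):=\sum_be_b\otimes F(v,e_b),\qquad \sQ(F):=\max_{|v|=1}\|Q(v)\|.
\]
The first lemma reduces these quantities to the case of an isometry. It needs no sign condition on $F$.

\begin{lemma}\label{lem:average}
Let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme eigenvalues of $\cK(F)$. Then
\[
\sL(F)=-\lambda_{\min},\qquad \sQ(F)\leq\tfrac12(\lambda_{\max}-\lambda_{\min}),\qquad \sA(F)\leq\max\{\sL(F),\sQ(F)\}\leq\|\cK(F)\|.
\]
More precisely, if $h$ is area-non-increasing and $\mu_1>1$, then
\begin{equation}\label{refined}
\cK(h^*F)\geq-\mu_1^{-2}\,\sL(F)-(1-\mu_1^{-2})\,\sQ(F).
\end{equation}
\end{lemma}

\begin{proof}
Choose orthonormal bases with $he'_a=\mu_ae_a$ for $a\leq n$ and $he_a'=0$ for $a>n$, and identify $e'_a$ with $e_a$. Then
\[
\cK(h^*F)=\cK_\mu:=\sum_{a<b}\mu_a\mu_b\,e_ae_b\otimes F(e_a,e_b).
\]
Conjugation by $e_a\otimes1$ changes the sign of $\mu_a$. Hence $\cK_\epsilon$ is unitarily conjugate to $\cK(F)$ for every $\epsilon\in\{\pm1\}^n$. Since $\cK_\mu$ is affine in each $\mu_a$ separately,
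\begin{equation}\label{average}
\cK_\mu=\sum_{\epsilon\in\{\pm1\}^n}\Big(\prod_a\frac{1+\epsilon_a\mu_a}{2}\Big)\cK_\epsilon .
\end{equation}
For $\mu_1\leq1$ this is a convex combination, which proves the formula for $\sL(F)$.

For $\nu=(\nu_2,\dots,\nu_n)$ put $\mathcal A_\nu=\sum_{b>1}\nu_b\,e_1e_b\otimes F(e_1,e_b)$. We have
\[
\mathcal A_{(1,\dots,1)}=e_1Q(e_1)=\tfrac12\big(\cK_{(1,1,\dots,1)}-\cK_{(-1,1,\dots,1)}\big).
\]
As $e_1$ can be any unit vector, this gives the bound on $\sQ(F)$. Averaging as in \eqref{average} shows that $\|\mathcal A_\nu\|\leq\sQ(F)$ whenever all $\nu_b\in[0,1]$. Now let $\mu_1>1$ and $\mu_1\mu_2\leq1$, and take $\nu_b=\mu_1\mu_b$. Then
\[
\cK_\mu=\mu_1^{-2}\,\cK_{(1,\nu)}+(1-\mu_1^{-2})\,\mathcal A_\nu ,
\]
which proves \eqref{refined} and the bound on $\sA(F)$.
\end{proof}

The next estimate and the first case of Lemma \ref{lem:rigid} are due to Goette and Semmelmann \cite[Section 1]{GS}. We include the short proofs.

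\begin{lemma}\label{lem:GS}
If $R\geq0$ is an algebraic curvature operator, then in a singular value basis of $h$
\[
\|\cK(h^*F_R)\|\leq\frac18\sum_{a\neq b}(1+\mu_a^2\mu_b^2)\sec_{ab}.
\]
In particular, $\sA(F_R)\leq\|\cK(F_R)\|\leq\frac14\scal(R)$.
\end{lemma}

\begin{proof}
Write $R=\sum_j\omega_j\otimes\omega_j$, so that $\cK(h^*F_R)=-2\sum_j\sigma(h^*\omega_j)\otimes\sigma(\omega_j)$. Commuting skew-Hermitian operators $A,B$ satisfy $\pm2AB\leq-A^2-B^2$. Now apply \eqref{bianchi} to $R$ and to $\sum_jh^*\omega_j\otimes h^*\omega_j$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that $-\frac14\scal(R)$ is an eigenvalue of $\cK(h^*F_R)$. Then $\mu_1=\dots=\mu_n=1$ in each of the following cases:
\begin{enumerate}[(i)]
\item $R\geq0$, $\ 0<2\Ric<\scal$, and $h$ is area-non-increasing;
\item $\cW(R)\geq0$, its kernel consists of $\mathfrak{so}(V)$-invariant vectors, and $h$ is length-non-increasing;
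\item $\cW(R)$ is as in (ii), $\ \sQ(F_R)<\frac14\scal(R)$, and $h$ is area-non-increasing.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:GS}, $\mu_a\mu_b=1$ whenever $\sec_{ab}>0$. As $2\Ric(e_1,e_1)<\scal$, there is such a pair with $a,b\neq1$. Then $\mu_2\geq1$, and hence $\mu_1\leq1$. As $\Ric>0$, every index occurs in such a pair, so all $\mu_a=1$.

(ii) Let $\phi$ be an eigenvector and suppose that $\mu_n<1$. Both $\epsilon=(1,\dots,1)$ and $\epsilon=(1,\dots,1,-1)$ have positive weight in \eqref{average}. Thus $\phi$ and $(e_n\otimes1)\phi$ lie in the kernel of $\cW(R)$, and so both are invariant. But then $\rho(e_n\wedge e_1)(e_n\otimes1)\phi=(e_1\otimes1)\phi\neq0$, a contradiction.

(iii) Inequality \eqref{refined} excludes $\mu_1>1$, so (ii) applies.
\end{proof}

\subsection{Paths of Killing connections}
Let $n=2k+1\geq3$, and let $g_{\mathrm{rd}}$ be the unit round metric on $S^n$. For any metric $g$ and any real constant $\beta$, the \emph{Killing connection}
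\[
\nabla^{g,\beta}_v\psi:=\nabla^g_v\psi+\tfrac\beta2\,v\cdot\psi
\]
on the spinor bundle of $g$ is unitary. Its curvature is $F_{R^g-\beta^2\Id}$, so it is flat for $(g,\beta)=(g_{\mathrm{rd}},\pm1)$.

\begin{definition}
Let $g_0$ be a metric on $S^n$ and let $\sN$ be either $\sL$ or $\sA$. An \emph{$\sN$-descent} for $g_0$ is a piecewise smooth path $(g_s,\beta_s)$, $s\in[0,1]$, from $(g_0,0)$ to $(g_{\mathrm{rd}},1)$ such that the curvature $F_s$ of $\nabla^{g_s,\beta_s}$ satisfies
\[
\sN(F_0)\leq\tfrac14\scal_{g_0},\qquad \sN(F_s)<\tfrac14\scal_{g_0}\quad(s>0)
\]
at every point. Here $\sN$ is always computed with respect to the fixed metric $g_0$.
\end{definition}

In other words, $F_s=\kappa_s^*F_{R^{g_s}-\beta_s^2\Id}$, where $\kappa_s$ is the identity map from $(T_pS^n,g_0)$ to $(T_pS^n,g_s)$. The following argument is a version of those in \cite{Llarull,LSW}. The difference is that the metric is allowed to vary along the path.

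\begin{proposition}\label{prop:index}
If $g_0$ has an $\sA$-descent, then it is area-extremal. Moreover, for each area-non-increasing map $f$ satisfying \eqref{hyp}, the number $-\frac14\scal_{g_0}(f(x))$ is an eigenvalue of $\cK(df_x^*F_0)$ at every $x\in X$. The same statements hold for $\sL$-descents, with length in place of area.
\end{proposition}

\begin{proof}
By \eqref{hyp}, $X$ is spin, $\dim X\geq n$ and $\dim X\equiv n\pmod 4$. Extend the path to $s\in[-1,1]$ by $(g_{-s},\beta_{-s})=(g_s,-\beta_s)$, which leaves the curvature unchanged. Reparametrize it to be smooth, and constant near the ends. The connections at the two ends are flat and $S^n$ is simply connected, so there is a parallel unitary isomorphism between them. Gluing along it gives a Hermitian bundle $E\to S^n\times S^1$, with a connection restricting to $\nabla^{g_s,\beta_s}$ on each slice.

The space of pairs $(g,\beta)$ is convex, so we may compute $\ch(E)$ from the path $(g_{\mathrm{rd}},\beta)$, $\beta\in[-1,1]$. Writing $\gamma$ for Clifford multiplication, viewed as a $1$-form, the curvature is then
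\[
\tfrac12\,d\beta\wedge\gamma-\tfrac14(1-\beta^2)\,\gamma\wedge\gamma .
\]
The top Chern character form is a non-zero multiple of $(1-\beta^2)^k\,d\beta\wedge\tr(\gamma^n)$. Its integral is non-zero, because $e_1\cdots e_n$ acts on $\Sigma$ as a non-zero scalar. The even cohomology of $S^n\times S^1$ lies in degrees $0$ and $n+1$. Hence the Dirac operator $\mathcal D$ of $X\times S^1$ twisted by $(f\times\mathrm{id})^*E$ has index $C\deg_{\hat A}f$ with $C\neq0$.

Let $D_s$ be the Dirac operator of $X$ twisted by $f^*\nabla^{g_s,\beta_s}$. If every $D_s$ were invertible, then $D_s^2\geq c>0$ by compactness. Stretch the circle by a factor $T$. Then $\mathcal D=\mathcal D_1+T^{-1}\mathcal D_2$, where $\mathcal D_1$ acts on the slices as $D_s\oplus(-D_s)$. The anticommutator of $\mathcal D_1$ and $\mathcal D_2$ is a bundle endomorphism independent of $T$. Thus $\mathcal D^2\geq c-O(T^{-1})$, which contradicts the index computation for large $T$.

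So $D_s\psi=0$ for some $s$ and some $\psi\neq0$. By \eqref{lich},
\[
0=\|\nabla\psi\|^2+\int_X\Big\langle\Big(\tfrac14(\scal_X-\scal_{g_0}\circ f)+\big(\tfrac14\scal_{g_0}\circ f+\cK(df^*F_s)\big)\Big)\psi,\psi\Big\rangle .
\]
All three terms are non-negative, and the last is positive unless the connection is $\nabla^{g_0,0}$. Therefore the connection is $\nabla^{g_0,0}$ and $\psi$ is parallel, hence nowhere zero. Both claims follow.
\end{proof}

\subsection{The curvature of Berger metrics}\label{sec:berger}
Let $S^n\subset\K^{m+1}$, where $m\geq1$, and $m=1$ if $\K=\Oc$. The Hopf fibration has vertical space $\cV$ of dimension $d\in\{1,3,7\}$ and horizontal space $\cH$ of dimension $e=n-d$. We identify the tangent spaces $(T_pS^n,g_\tau)$ for different $\tau$ by rescaling $\cV$. Let $P_{\cH\cH}$, $P_{\cH\cV}$ and $P_{\cV\cV}$ be the projections onto $\Lambda^2\cH$, $\cH\wedge\cV$ and $\Lambda^2\cV$.

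Normalize $\K P^{m+1}$ to have sectional curvatures in $[1,4]$, and let $\bar R\geq0$ be the compression of its curvature operator to the $2$-vectors of a hyperplane. The geodesic sphere of radius $r$ has metric $\sin^2r\cdot g_{\cos^2r}$. Its principal curvatures are $\cot r$ on $\cH$ and $2\cot2r$ on $\cV$. By the Gauss equation, the curvature operator of $g_\tau$ is
\begin{equation}\label{Rtau}
R_\tau=(1-\tau)\bar R+\tau P_{\cH\cH}+(2\tau-1)P_{\cH\cV}+b(\tau)P_{\cV\cV},\qquad b(\tau):=\frac{(2\tau-1)^2}{\tau}.
\end{equation}
This is derived for $\tau<1$, and holds for all $\tau>0$ by analyticity. Summing the sectional curvatures over ordered pairs of basis vectors of horizontal, mixed and vertical type gives respectively
\begin{equation}\label{sums}
e(e-1)+3de(1-\tau),\qquad 2de\tau,\qquad d(d-1)/\tau .
\end{equation}
Their total is $\scal_\tau=e(e+3d-1)-de\tau+d(d-1)/\tau$.

When the fibres are long, one path works for all three fibrations:

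\begin{proposition}\label{prop:long}
Let $1\leq\tau\leq2$ and $\sN\in\{\sL,\sA\}$. If $\sN(F_{R_\tau})\leq\frac14\scal_\tau$, then $g_\tau$ has an $\sN$-descent.
\end{proposition}

\begin{proof}
For $s\in[0,1]$ put $\theta=s^2$ and $u=(1-\theta)\tau+\theta$, and consider the path $(g_u,s)$. In \eqref{Rtau} every coefficient is affine in $\tau$, except for the summand $1/\tau$ of $b(\tau)$. Also $R_1=\Id$. Hence
\[
R_u-\theta\Id=(1-\theta)\Big(R_\tau-\theta\,\frac{(\tau-1)^2}{u\tau}P_{\cV\cV}\Big).
\]
Since $u\leq\tau$, the map $\kappa_s$ is length-non-increasing. The operator $P_{\cV\cV}$ is a non-negative algebraic curvature operator of scalar curvature $d(d-1)$, and $\frac{(\tau-1)^2}{u\tau}\,d(d-1)\leq d(d-1)/\tau<\scal_\tau$. Lemmas \ref{lem:average} and \ref{lem:GS} now give $\sN(F_s)\leq\frac14(1-\theta^2)\scal_\tau$.
\end{proof}

\section{Odd-Dimensional Spheres, Part I: Spheres over $\C$}\label{sec:complex}

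Here $n=2k+1$ with $k\geq2$, and $\cV$ is spanned by a unit vector $\xi$. Let $J$ be the complex structure of $\cH$, and let $\Omega\in\Lambda^2\cH$ be the corresponding $2$-vector. The curvature operator of $\C P^k$, extended by zero on $\cH\wedge\cV$, is
\[
R^B(Y\wedge Z)=Y\wedge Z+JY\wedge JZ+2\langle JY,Z\rangle\Omega\qquad(Y,Z\in\cH).
\]
We have $\bar R=R^B+P_{\cH\cV}$, so \eqref{Rtau} becomes
\begin{equation}\label{Rcomplex}
R_\tau=(1-\tau)R^B+\tau\Id,\qquad \scal(R^B)=4k(k+1),\qquad \scal_\tau=2k(2k+2-\tau).
\end{equation}
Evaluating on $\Omega$ shows that $R_\tau\geq0$ forces $\tau\leq\frac{2k+2}{2k+1}$. The planes $Y\wedge JY$ have curvature $4-3\tau$.

\subsection{The spectrum of the curvature term}
We take for $L$ and $L'$ the eigenspaces of $J$. Then \eqref{bispinors} identifies $\Sigma\otimes\Sigma$ with $\Lambda^\bullet\cH^\C$ as a module for the isotropy algebra $\mathfrak u(k)$. Its irreducible summands are the spaces $\Omega^i\wedge\Lambda^{p,q}_0$ with $0\leq i\leq k-p-q$, where $\Lambda_0^{p,q}$ denotes the primitive forms of type $(p,q)$.

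\begin{lemma}\label{lem:spectrum}
The eigenvalues of $\cW(R_\tau)$ on $\Sigma\otimes\Sigma$ are
\[
w=2(1-\tau)\big((p+q)(k+1)-2pq\big)+\tau j(2k+1-j),\qquad j=p+q+2i,
\]
one for each summand $\Omega^i\wedge\Lambda_0^{p,q}$. The summand with $j=0$ corresponds to the invariant line.
\end{lemma}

\begin{proof}
We have $\Lambda^\bullet V^\C=\Lambda^\bullet\cH^\C\oplus*\Lambda^\bullet\cH^\C$. The operator $\cW(R_\tau)$ preserves both summands and commutes with $*$. It therefore suffices to compute on $\Lambda^\bullet\cH^\C$.

Write $R^B=2P+2\,\Omega\otimes\Omega$, where $P$ is the orthogonal projection onto $\mathfrak u(k)$. In \eqref{weitz}, $P$ contributes the Casimir operator of $\mathfrak u(k)$. On the highest weight $(1^p,0,\dots,0,(-1)^q)$ its value is $p(k+1-p)+q(k+1-q)$. The term $\Omega\otimes\Omega$ contributes $(p-q)^2$, and $\Id$ contributes $j(2k+1-j)$. Substitute these values in \eqref{Rcomplex}.
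\end{proof}

\begin{proposition}\label{prop:complexbounds}
\leavevmode
\begin{enumerate}[(i)]
\item If $\tau<2$, then $\cW(R_\tau)\geq0$ and its kernel is the invariant line.
\item If $\tau<\frac{2k+2}{k+2}$, then $\cW(R_\tau)<\frac12\scal_\tau$.
\item If $k\geq4$ and $1\leq\tau\leq2$, then $\sQ(F_{R_\tau})<\frac14\scal_\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $r=p+q\leq k$, and note that $0\leq r(k+1)-2pq\leq r(k+1)$.

(i) If $\tau\leq1$ or $r=0$, then $w\geq\tau j(2k+1-j)$, which is positive for $j>0$. Otherwise we use $r\leq j\leq2k-r$, which gives $j(2k+1-j)\geq r(2k+1-r)$. Hence
\[
w\geq r\big(2k+2-\tau(r+1)\big)>0 .
\]

(ii) We always have $j(2k+1-j)\leq k(k+1)$. Thus $w\leq(2-\tau)k(k+1)$ for $\tau\leq1$, and $w\leq\tau k(k+1)$ for $\tau\geq1$. In the stated range both bounds are smaller than $k(2k+2-\tau)$.

(iii) Each $\sigma(e_a\wedge e_b)$ has norm $\frac12$, so $\|Q(\xi)\|\leq\tau k\leq2k$. Let $Y\in\cH$ be a unit vector, and let $Z\in\cH$ be orthogonal to $Y$ and $JY$. Then
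\begin{gather*}
R_\tau(Y\wedge JY)=(4-3\tau)\,Y\wedge JY+2(1-\tau)(\Omega-Y\wedge JY),\\
R_\tau(Y\wedge Z)=Y\wedge Z+(1-\tau)\,JY\wedge JZ,\qquad R_\tau(Y\wedge\xi)=\tau\,Y\wedge\xi .
\end{gather*}
The triangle inequality gives
\[
\|Q(Y)\|\leq\tfrac12\big(|4-3\tau|+2(\tau-1)(k-1)+(2k-2)\tau+\tau\big)\leq3k-1 .
\]
Since $Q$ is linear, $\sQ(F_{R_\tau})^2\leq(3k-1)^2+4k^2$. This is less than $k^4$ for $k\geq4$, and $k^2\leq\frac14\scal_\tau$.
\end{proof}

\subsection{Rigidity}

\begin{theorem}\label{thm:open}
Let $0<\tau<\frac{2k+2}{k+2}$. Every metric $g_0$ sufficiently $C^2$-close to $g_\tau$, including $g_\tau$ itself, is area-rigid.
\end{theorem}

\begin{proof}
For every metric, $\cW$ annihilates the invariant line and preserves its orthogonal complement. By Proposition \ref{prop:complexbounds} and continuity, $0<\cW(R^{g_0})<\frac12\scal_{g_0}$ on this complement. So \eqref{weitz} and Lemma \ref{lem:average} give
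\begin{equation}\label{start}
\|\cK(F_{R^{g_0}})\|=\tfrac14\scal_{g_0},\qquad \sQ(F_{R^{g_0}})<\tfrac14\scal_{g_0}.
\end{equation}
By \eqref{Rcomplex}, the connection $\nabla^{g_u,\sqrt u}$ has curvature $(1-u)F_{R^B}$. This form is horizontal, so its size does not depend on which Berger metric is used to measure it. For $u$ between $\tau$ and $1$, Lemma \ref{lem:GS} gives
\begin{equation}\label{tail}
\|\cK((1-u)F_{R^B})\|\leq|1-\tau|\,k(k+1)<\tfrac14\scal_\tau .
\end{equation}
The last inequality is equivalent to $0<\tau<\frac{4k+4}{2k+3}$, which holds by assumption.

Consider the path consisting of three pieces:
\begin{enumerate}[(a)]
\item $(g_0,\beta)$ for $0\leq\beta\leq\sqrt\tau$;
\item the straight segment from $(g_0,\sqrt\tau)$ to $(g_\tau,\sqrt\tau)$;
\item $(g_u,\sqrt u)$ with $u$ running from $\tau$ to $1$.
\end{enumerate}
If $g_0$ is close to $g_\tau$, then $\|\cK(F_s)\|<\frac14\scal_{g_0}$ on (b) and (c), by \eqref{tail} and continuity. On (a) the curvature is affine in $\beta^2$. By \eqref{start} and the convexity of the norm, the strict inequality therefore holds for all $\beta>0$. So the path is an $\sA$-descent, and we conclude by Proposition \ref{prop:index} and Lemma \ref{lem:rigid}(iii).
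\end{proof}

For $k\geq2$ the number $\frac{2k+2}{k+2}$ exceeds both $\frac{2k+2}{2k+1}$ and $\frac43$. Theorem \ref{thm:open} thus covers every complex Berger metric with $R_\tau\geq0$, as well as some with negative holomorphic sectional curvature.

\begin{theorem}\label{thm:long}
For $1\leq\tau<2$ the metric $g_\tau$ is length-rigid. If $k\geq4$, it is area-rigid.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:complexbounds} and Lemma \ref{lem:average}, we have $\sL(F_{R_\tau})=\frac14\scal_\tau$. For $k\geq4$ we also have $\sA(F_{R_\tau})\leq\frac14\scal_\tau$. Proposition \ref{prop:long} provides the descents. Now apply Proposition \ref{prop:index} and Lemma \ref{lem:rigid}(ii), (iii).
\end{proof}

This proves parts (2) and (3) of the main theorem.

\begin{remark}\label{rem:nonextremal}
Some upper bound on $\tau$ is necessary. Multiplying $g_\tau$ by $x$ on $\cH$ and by $z$ on $\cV$ gives scalar curvature $4k(k+1)/x-2k\tau z/x^2$. Take $z=1$ or $z=1/x$, and differentiate at $x=1$. This shows that $g_\tau$ is not length-extremal for $\tau>k+1$, and not area-extremal for $\tau>\frac{2k+2}3$. For $\tau>2$ the operator $\cW(R_\tau)$ is negative on $\Lambda^{k,0}$, so our method stops there.
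\end{remark}

\section{Odd-Dimensional Spheres, Part II: Spheres over $\H$ and $\Oc$}\label{sec:HO-all}

\subsection{Berger metrics on $S^{4m+3}$ and $S^{15}$}\label{sec:HO}
We now take $d=3$ or $d=7$ in Section \ref{sec:berger}, and begin by locating the metrics with $R_\tau\geq0$.

\begin{lemma}\label{lem:range}
If $R_\tau\geq0$, then $\frac12\leq\tau\leq\frac43$ and $0<2\Ric<\scal_\tau$.
\end{lemma}

\begin{proof}
There are horizontal planes of curvature $4-3\tau$, so $\tau\leq\frac43$.

The curvature operator of $\K P^{m+1}$ takes values in the isotropy algebra $\mathfrak k$. The subalgebra of $\mathfrak k$ preserving $\cH$ has codimension $e$ and is orthogonal to $\cH\wedge\cV$. As $\dim(\cH\wedge\cV)=de>e$, some non-zero $\omega\in\cH\wedge\cV$ is orthogonal to $\mathfrak k$. Then $\langle R_\tau\omega,\omega\rangle=(2\tau-1)|\omega|^2$, so $\tau\geq\frac12$.

The Ricci eigenvalues are $e+3d-1-2d\tau$ on $\cH$ and $e\tau+(d-1)/\tau$ on $\cV$. Both are positive and have multiplicity at least three, which gives the last claim.
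\end{proof}

\begin{theorem}\label{thm:HO}
Every quaternionic or octonionic Berger metric with non-negative curvature operator is area-rigid. This includes all $g_\tau$ with $\frac12\leq\tau\leq1$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:index} and Lemmas \ref{lem:rigid}(i) and \ref{lem:range}, it suffices to find an $\sA$-descent. For $\tau\geq1$ one is given by Lemma \ref{lem:GS} and Proposition \ref{prop:long}. So let $\frac12\leq\tau<1$.

For $u\in[\frac12,1]$ we have $0\leq b(u)\leq2u-1\leq u$, so \eqref{Rtau} gives $R_u\geq b(u)\Id$. We first follow $(g_\tau,\beta)$ with $0\leq\beta^2\leq b(\tau)$. Here $R_\tau-\beta^2\Id\geq0$, and Lemma \ref{lem:GS} gives $\sA(F_s)\leq\frac14(\scal_\tau-n(n-1)\beta^2)$.

We then follow $(g_u,\sqrt{b(u)})$ for $\tau<u\leq1$, which ends at $(g_{\mathrm{rd}},1)$. The map $\kappa$ has singular values $1$ on $\cH$ and $\sqrt{u/\tau}\geq1$ on $\cV$. Applying Lemma \ref{lem:GS} to $R_u-b(u)\Id\geq0$ and using \eqref{sums}, we get
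\begin{align*}
8\|\cK(F_s)\|&\leq2\big(e(e-1)+3de(1-u)\big)+2deu\Big(1+\frac u\tau\Big)+\frac{d(d-1)}u\Big(1+\frac{u^2}{\tau^2}\Big)-2n(n-1)b(u)\\
&=2\scal_\tau+(u-\tau)^2\Big(\frac{2de}\tau+\frac{d(d-1)}{u\tau^2}\Big)-2n(n-1)b(u).
\end{align*}
Since $\frac12\leq\tau<u\leq1$, the middle term is at most
\[
\frac{4(u-\tau)^2}{u}\,\big(de+d(d-1)\big)\leq d(n-1)\,b(u).
\]
As $b(u)>0$ and $d<2n$, it follows that $\sA(F_s)\leq\|\cK(F_s)\|<\frac14\scal_\tau$.
\end{proof}

\subsection{General invariant metrics on $\Sp(m+1)/\Sp(m)$}\label{sec:three}
Up to homothety, the invariant metrics on $S^{4m+3}$ are the metrics $g_u$, $u=(u_1,u_2,u_3)$. They agree with $g_{\mathrm{rd}}$ on $\cH=\H^m$, and the three Hopf vector fields are orthogonal with squared lengths $u_i=t_i^2$ \cite{Ziller}. Permuting the $u_i$ gives an isometric metric.

Let $e_1,e_2,e_3$ be the unit vertical vectors. Let $I_1$, $I_2$, $I_3=I_1I_2$ be the complex structures of $\cH$, and let $\omega_i\in\Lambda^2\cH$ be the corresponding $2$-vectors. Throughout, $(i,j,l)$ is a cyclic permutation of $(1,2,3)$, and $Y,Z\in\cH$. The brackets in the reductive complement $\mathfrak m$ are
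\[
[e_j,e_l]=\frac{2t_i}{t_jt_l}\,e_i,\qquad[e_i,Y]=\frac1{t_i}I_iY,\qquad[Y,Z]_{\mathfrak m}=2\sum_it_i\langle I_iY,Z\rangle e_i .
\]
The Nomizu map of the Levi-Civita connection is (cf.\ \cite[Section 4.2]{AHL})
\[
\Lambda(e_i)=\frac{u_j+u_l-u_i}{t_1t_2t_3}\,e_j\wedge e_l+\Big(\frac1{t_i}-t_i\Big)\omega_i,\qquad\Lambda(Y)=-\sum_it_i\,e_i\wedge I_iY .
\]
We insert this into the formula $R(v\wedge w)=-[\Lambda(v),\Lambda(w)]+\Lambda([v,w]_{\mathfrak m})+\mathrm{ad}([v,w]_{\mathfrak{sp}(m)})$. The last term is independent of $u$, and is determined by $R_{(1,1,1)}=\Id$. The result is (compare \cite{VZ})
\begin{equation}\label{Ru}
\begin{aligned}
R_u(Y\wedge Z)&=Y\wedge Z+\sum_i(1-u_i)\big(I_iY\wedge I_iZ+2\langle I_iY,Z\rangle\omega_i\big)+2\sum_ic_i\langle I_iY,Z\rangle\,e_j\wedge e_l,\\
R_u(e_i\wedge Y)&=u_i\,e_i\wedge Y+c_l\,e_j\wedge I_lY-c_j\,e_l\wedge I_jY,\\
R_u(e_j\wedge e_l)&=v_i\,e_j\wedge e_l+2c_i\,\omega_i,
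\end{aligned}
\end{equation}
where
\[
c_i=\frac{u_j+u_l-u_i-u_ju_l}{\sqrt{u_ju_l}},\qquad v_i=\frac{(u_j-u_l)^2+2u_i(u_j+u_l)-3u_i^2}{u_1u_2u_3}.
\]

The metrics with $R_u\geq0$ do not form a compact set, since one of the $u_i$ may tend to zero. The next lemma shows that they then approach the complex Berger metrics at a controlled rate.

\begin{lemma}\label{lem:horn}
Suppose that $R_u\geq0$ and $u_1\geq u_2\geq u_3=:\varepsilon$. Then $u_1,u_2\in[\frac12,\frac43]$, and $|1-u_1|,|1-u_2|\leq2\varepsilon$.
\end{lemma}

\begin{proof}
The $2\times2$ minors on $\cH\wedge\cV$ give $c_l^2\leq u_iu_j$, that is,
\[
0\leq u_i+u_j-u_l\leq2u_iu_j .
\]
In particular $2u_1u_2\geq u_1+u_2-\varepsilon\geq u_1$, so $u_2\geq\frac12$. These inequalities also give $2u_1(1-u_2)\leq u_1-u_2+\varepsilon\leq2\varepsilon$, so $1-u_2\leq2\varepsilon$. Finally,
\[
0\leq\langle R_u\omega_1,\omega_1\rangle/|\omega_1|^2=u_2+\varepsilon-u_1+4m(1-u_1).
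\]
Hence $u_1-1\leq\varepsilon/4m\leq u_1/4$, and the remaining bounds follow.
\end{proof}

\begin{theorem}\label{thm:three}
There is a constant $m_0$ such that, for $m\geq m_0$, every metric $g_u$ on $S^{4m+3}$ with non-negative curvature operator is area-rigid.
\end{theorem}

\begin{proof}
Order the $u_i$ as in Lemma \ref{lem:horn}. All implied constants below are independent of $m$, $u$ and $\theta$. The metric $g_{(1,1,\varepsilon)}$ is the complex Berger metric with $\tau=\varepsilon$ and $k=2m+1$. We first follow the path
\[
\big(g_{u(\theta)},\sqrt{\theta\varepsilon}\big),\qquad u(\theta)=(1-\theta)u+\theta(1,1,\varepsilon),\qquad0\leq\theta\leq1,
\]
and put $R(\theta)=R_{u(\theta)}-\theta\varepsilon\Id$. Then $R(0)=R_u$, and $R(1)=(1-\varepsilon)R^B$ by \eqref{Rcomplex}.

\emph{The coefficients.} The products $\varepsilon c_i$ and $\varepsilon v_i$ are smooth functions of $(u_1,u_2,\sqrt\varepsilon)$ on a fixed compact set. So the first and second derivatives of $c_i$ and $v_i$ with respect to $u_1,u_2$ are $O(1/\varepsilon)$. At $(1,1,\varepsilon)$ we have
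\[
c_1=c_2=0,\qquad c_3=1-\varepsilon,\qquad v_1=v_2=\varepsilon,\qquad v_3=4-3\varepsilon .
\]
By Lemma \ref{lem:horn} the segment $u(\theta)$ has length $O(\varepsilon)$. Hence $c_i$ and $v_i$ are $O(1)$ along it, and they differ from their affine interpolations in $\theta$ by $O(\theta\varepsilon)$.

\emph{The curvature.} Use an orthonormal basis of $\cH$ made of quadruples $Y,I_1Y,I_2Y,I_3Y$. In \eqref{Ru} the block on $\Lambda^2\cH$ is affine in $u$, and there are only $O(m)$ other non-zero matrix entries. Thus $R(\theta)-(1-\theta)R(0)-\theta R(1)$ has $O(m)$ non-zero entries, each of size $O(\theta\varepsilon)$.

The map $\kappa$ only rescales $e_1$ and $e_2$, by factors $1+O(\theta\varepsilon)$. So pulling back by $\kappa$ changes $O(m)$ entries, again by $O(\theta\varepsilon)$ each. Every entry contributes at most half its absolute value to $\|\cK\|$. Applying Lemma \ref{lem:GS} to $R_u$ and $R^B$, we find that the curvature $F_\theta$ of the path satisfies
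\begin{equation}\label{threeest}
4\|\cK(F_\theta)\|\leq(1-\theta)\scal(R_u)+\theta\,|1-\varepsilon|\,4k(k+1)+O(m\theta\varepsilon).
\end{equation}

\emph{The scalar curvature.} From \eqref{Ru},
\[
\scal(R_u)=16m(m+2)-4m(u_1+u_2+\varepsilon)+\frac{4(u_1+u_2)-2\varepsilon}{u_1u_2}-\frac{2(u_1-u_2)^2}{u_1u_2\,\varepsilon}.
\]
By Lemma \ref{lem:horn} this differs by $O(m\varepsilon)$ from its value $2k(2k+2-\varepsilon)$ at $(1,1,\varepsilon)$. Checking the cases $\varepsilon\leq1$ and $1\leq\varepsilon\leq\frac43$ separately, we get
\[
2k(2k+2-\varepsilon)-|1-\varepsilon|\,4k(k+1)\geq2k^2\varepsilon\geq8m^2\varepsilon .
\]
Therefore \eqref{threeest} gives
\[
4\|\cK(F_\theta)\|\leq\scal(R_u)-\theta\varepsilon\,(8m^2-Cm)
\]
with an absolute constant $C$. For $m>C/8$ this is less than $\scal(R_u)$ whenever $\theta>0$.

We continue along $(g_{(1,1,x)},\sqrt x)$, with $x$ running from $\varepsilon$ to $1$. As in the proof of Theorem \ref{thm:open}, the curvature on this piece is the form $F_{\theta=1}$ multiplied by a factor in $[0,1]$. We have thus constructed an $\sA$-descent.

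The Ricci eigenvalues are $4m+8-2\sum_iu_i\geq4m$ on $\cH$, and $4mu_i+v_j+v_l>0$ on $e_i$. They are $O(m)$, whereas $\scal(R_u)\geq16m^2$. So $0<2\Ric<\scal$ for large $m$, and we conclude by Proposition \ref{prop:index} and Lemma \ref{lem:rigid}(i).
\end{proof}

By Table \ref{Tab:spheres}, a homogeneous metric on $S^n$, $n\geq5$, is round if $n$ is even, and is a complex Berger metric if $n\equiv1\pmod4$. The round metric is area-rigid \cite{Llarull,GS}. Theorems \ref{thm:open}, \ref{thm:HO} and \ref{thm:three} therefore prove part (1) of the main theorem.

\section{Even-Dimensional Manifolds}\label{sec:even}

\subsection{Quaternionic K\"ahler manifolds}
Let $(M^{4m},g_0)$, $m\geq2$, have holonomy in $\Sp(m)\Sp(1)$ and positive scalar curvature. After scaling, its curvature operator is $R^\H+R'$. Here $R^\H\geq0$ is the curvature operator of $\H P^m$, and $R'$ is Ricci-flat with values in $\mathfrak{sp}(m)$ \cite{Salamon}. We have no control over $R'$, so we twist only by those spinors on which it acts trivially.

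Choose $L'\cong\C^{2m}$ to be an eigenspace of a complex structure $I\in\mathfrak{sp}(1)$, and let $\varpi\in\Lambda^2L'$ be the invariant symplectic form. As in \cite[Section 4.1]{AHL} (see also \cite{Wang}), the $\Sp(m)$-invariant spinors form the space
\[
\Sigma_0=\Span_\C\{1,\varpi,\dots,\varpi^m\}\subset\Lambda^{\mathrm{even}}L' .
\]
The weights of $I$ on $\Sigma_0$ are $m,m-2,\dots,-m$, so $\Sigma_0$ is an irreducible $\mathfrak{sp}(1)$-module.

\begin{theorem}
Let $(M,g_0)$ be a closed connected quaternionic K\"ahler manifold or orbifold as above. If $g\geq g_0$ on $2$-vectors and $\scal_g\geq\scal_{g_0}$, then $g=g_0$.
\end{theorem}

\begin{proof}
The space $\Sigma_0$ defines a parallel subbundle $E_0$ of the locally defined spinor bundle of $g_0$. Its curvature is the restriction of $F_{R^\H}$. For any metric $g$ the bundle $\Sigma^gM\otimes E_0$ is globally defined. Let $D_g$ be its Dirac operator, graded by the chirality of the first factor.

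For $g=g_0$, formulas \eqref{lich} and \eqref{weitz} give $D_{g_0}^2=\nabla^*\nabla+\cW(R^\H)$. The image of $R^\H$ is $\mathfrak{sp}(m)\oplus\mathfrak{sp}(1)$. So the harmonic spinors are exactly the parallel sections with values in
\[
(\Sigma\otimes\Sigma_0)^{\mathfrak{sp}(m)\oplus\mathfrak{sp}(1)}=(\Sigma_0\otimes\Sigma_0)^{\mathfrak{sp}(1)} .
\]
This is a line of pure chirality, on which the holonomy group acts trivially. Hence $D_{g_0}$ has index $\pm1$, in agreement with \cite{Salamon}. By homotopy invariance, $D_g$ has the same index.

Let $\psi\neq0$ be harmonic for a metric $g$ as in the statement. By Lemma \ref{lem:GS}, applied to $R^\H$, the curvature term in \eqref{lich} is at least $-\frac14\scal_{g_0}$. Thus $\psi$ is parallel, and it attains this bound at every point. Lemma \ref{lem:rigid}(i) for $R^\H$ now gives $g=g_0$.
\end{proof}

This proves part (4) of the main theorem. The orbifold case applies in particular to the non-symmetric examples of Galicki and Lawson \cite{GL}.

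\subsection{Non-negative Weitzenb\"ock curvature}
When the Euler characteristic is non-zero no descent is needed, and Lemma \ref{lem:average} alone weakens the curvature hypothesis of \cite{GS}.

\begin{proposition}\label{prop:even}
Let $M$ be closed, connected and oriented, with $\chi(M)\neq0$. If $\cW(R)\geq0$ on forms of all degrees, then $M$ is length-extremal. If also $\cW(R)\leq\frac12\scal$, then $M$ is area-extremal.
\end{proposition}

\begin{proof}
For $f$ as in \eqref{hyp}, the Dirac operator on $\Sigma X\otimes f^*\Sigma M$ with the product grading has index $\pm\chi(M)\deg_{\hat A}f\neq0$ \cite[Section 2.2]{GS}. By Lemma \ref{lem:average} and \eqref{weitz}, its curvature term is at least $-\frac14\scal_M\circ f$ in both cases. By \eqref{lich} a non-zero harmonic spinor is parallel, and $\scal_X=\scal_M\circ f$.
\end{proof}

Petersen and Wink \cite{PW} proved that $\cW(R)\geq0$ on $p$-forms, $p\leq n/2$, if the $n-p$ smallest eigenvalues of $R$ have non-negative sum. Combining this with Proposition \ref{prop:even}, we obtain:

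\begin{corollary}
A closed connected oriented Riemannian $n$-manifold with non-zero Euler characteristic is length-extremal if, at each point, the $n/2$ smallest eigenvalues of its curvature operator have non-negative sum.
\end{corollary}

\end{document}
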